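\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Nonconvex closed $\sigma_k$-curvature shrinkers]
{Nonconvex Closed $\sigma_k$-Curvature Shrinkers in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53E10, 53C24}
\keywords{$\sigma_k$-curvature flow, shrinker, shrinking doughnut, rigidity}

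\begin{document}

\begin{abstract}
For all $2\leq k\leq m-1$, we construct a real analytic embedding of
$\Sph^k\times\Sph^{m-k}$ in $\R^{m+1}$ satisfying
\[
    \sigma_k=\inner{X}{\nu}.
\]
Together with Angenent's doughnut and a recent theorem of Wang, this shows
that the equation forces a closed immersed hypersurface to be round exactly
when $\sigma_k$ is the Gauss curvature. Rigidity fails even in the elliptic
range of the equation: there are nonconvex, star-shaped, $k$-convex solutions
whenever $3\leq k\leq m-1$, and for $k=2$ in all large dimensions. More
generally, such solutions exist in suitable dimensions for every speed
$\sigma_k^\alpha$ of homogeneity greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_k$ denote the $k$th elementary symmetric function of the principal
curvatures of a hypersurface $X:M^m\to\R^{m+1}$ with unit normal $\nu$. The
flows
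\[
    \partial_tX=-\sigma_k^\alpha\,\nu,
    \qquad 1\leq k\leq m,\quad \alpha>0,
\]
include the mean curvature flow, the scalar curvature flow, and the Gauss
curvature flow of Firey~\cite{Firey}. Their homothetically shrinking solutions
are generated by the hypersurfaces with
\begin{equation}\label{eq:shrinker}
    \sigma_k^\alpha=\inner{X}{\nu},
\end{equation}
which we call shrinkers. We write $\beta=k\alpha$ for the homogeneity of the
speed.

Closed strictly convex shrinkers are round when $\beta\geq1$. This is due to
Huisken~\cite{Huisken} for the mean curvature, to Brendle, Choi, and
Daskalopoulos~\cite{BCD} for $k=m$, and to Gao, Li, and Ma~\cite{GLM} for
$k<m$. For $\alpha=1$ the flow itself contracts every closed strictly convex
hypersurface to a round point. See \cite{Andrews,GuanNi,BCD} for $k=m$, and
the recent work of Luo, Wei, Zhang, and Zhou~\cite{LWZZ} for $2\leq k\leq m-1$.

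Without convexity, the two extreme values of $k$ behave in opposite ways.
Angenent~\cite{Angenent} found an embedded shrinking $\Sph^1\times\Sph^{m-1}$
for the mean curvature flow. In contrast, Wang~\cite{Wang} proved that a
connected closed oriented immersed hypersurface with
$\sigma_m=\inner{X}{\nu}$, $m\geq2$, is the unit sphere. For intermediate $k$,
no smooth closed shrinker other than the sphere seems to have been known. The
closest result is that of Cheng, Lai, and Wei~\cite{CLW}. For odd $3\leq k<m$
they construct a torus of revolution of class $C^{1,1/k}$ which solves the
equation almost everywhere, and they show that no $C^2$ torus of revolution
solves it. Noncompact shrinking ends are constructed in \cite{ABS}.

Our first theorem decides for which $k$ the shrinker equation alone implies
roundness. The case $k=1$ is Angenent's, and the last assertion uses Wang's
theorem.

\begin{theorem}[Main theorem]\label{thm:main}
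Let $1\leq k\leq m-1$. There is a closed embedded real analytic hypersurface
in $\R^{m+1}$, diffeomorphic to $\Sph^k\times\Sph^{m-k}$, which satisfies
\[
    \sigma_k=\inner{X}{\nu}
\]
with respect to its outward normal. Consequently, for $m\geq2$ and
$1\leq k\leq m$, all connected closed oriented immersed solutions of this
equation are round spheres if and only if $k=m$.
\end{theorem}

On these tori $\sigma_k$ changes sign. One may therefore still hope for
rigidity among $k$-convex hypersurfaces, the class in which the flow is
parabolic. For speeds of homogeneity one this is the content of the theorems
of Huisken~\cite{Huisken} and McCoy~\cite{McCoy}. Our second theorem shows
that it fails for every $k$ and every higher homogeneity.

\begin{theorem}\label{thm:spheres}
Let $1\leq k\leq m-1$ and $\beta=k\alpha$. In each of the following cases,
\eqref{eq:shrinker} has a closed embedded real analytic solution which is
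star-shaped and $k$-convex but not convex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\beta>3$. In fact, for each integer $j\geq1$ with $2j+1<\beta$, there
is such a hypersurface of revolution with exactly $j$ necks.
\item $\beta=3$, and either $k=3$, or $k\leq2$ and $m=k+1$, or $k\geq4$ and
$m\geq m_0(k)$.
\item $1<\beta<3$ and $m\geq m_0(k,\alpha)$.
\end{enumerate}
In particular, $\sigma_k=\inner{X}{\nu}$ has such a solution whenever
$3\leq k\leq m-1$, and for $k=2$ whenever $m$ is sufficiently large.
\end{theorem}

Here a neck is a local minimum of the distance to the axis of revolution.
Thus strict convexity cannot be weakened to $k$-convexity in the theorems of
\cite{GLM} and \cite{LWZZ}. We do not compute $m_0$, and we leave open whether
nonround closed $2$-convex shrinkers of the scalar curvature flow exist in low
dimensions.

Both theorems are proved by shooting among hypersurfaces invariant under a
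product of two orthogonal groups. This method goes back to \cite{Angenent};
see \cite{McGrath,DLN} for such symmetries in mean curvature flow. For the
tori we take the group $O(m-k+1)\times O(k)$. The difficulty is that the
profile equation degenerates on a hypersurface of phase space. We prove a
minimum principle for the ratio of the two rotational curvatures, which keeps
the relevant profiles away from this hypersurface. Thin profiles then fail to
overturn, some thick profiles do overturn, and a borderline profile closes
smoothly.

For Theorem~\ref{thm:spheres} we count necks, and show that the count can
change only at a closed shrinker. When $\beta>3$, necks come from oscillation
about the cylinder. This mechanism is familiar from the semilinear heat
equation~\cite{Troy}, and the same Hermite modes govern the neckpinches of
\cite{AV}. When $\beta\leq3$, the neck is a nonlinear effect. Our argument for
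$\beta<3$ was suggested by the theory of canards~\cite{SW}, but uses no result
from it.

\medskip
Section~\ref{sec:prelim} derives the profile equation and the properties
common to both constructions. Section~\ref{sec:tori} produces the toroidal
profile. Section~\ref{sec:necks} sets up the neck count, and
Section~\ref{sec:cylinder} finds necks near the cylinder. The two theorems are
deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The principal curvatures are the eigenvalues of $d\nu$. We write $z^{[j]}$ for
$j$ copies of a number $z$. The letters $C$ and $\eps$ denote positive
constants which may change from line to line.

\begin{definition}
The \emph{G\aa rding cone} is
$\Gamma_i=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_i(\lambda)>0\}$, with
$\Gamma_0=\R^n$. A hypersurface is \emph{$k$-convex} if its principal
curvatures lie in $\Gamma_k$, and \emph{star-shaped} if $\inner{X}{\nu}>0$.
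\end{definition}

We use the following standard facts, see \cite{CNS} and \cite[Section~2]{HS}.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\Gamma_i$ is a convex cone and a component of $\{\sigma_i>0\}$. It is
preserved by increasing an entry. Deleting an entry maps $\Gamma_i$ into
$\Gamma_{i-1}$.
\item If $\lambda\in\Gamma_{k-1}$ and $\sigma_k(\kappa,\lambda)>0$, then
$(\kappa,\lambda)\in\Gamma_k$.
\item $\sigma_k/\sigma_{k-1}$ is concave on $\Gamma_{k-1}$.
\item If $\lambda\in\R^n$ has no zero entry and $k\leq n$, then
$\sigma_{k-1}(\lambda)$ and $\sigma_k(\lambda)$ do not both vanish.
\end{enumerate}
Here (G2) follows from (G1) by letting $\kappa$ increase. Property (G4) holds
because a multiple root of a derivative of a real-rooted polynomial is a root
of the polynomial.

Write $\R^{m+1}=\R^{q+1}\times\R^{p+1}$ with $p+q=m-1$, and let $x,y$ be the
norms of the two components. A profile $y=y(x)$ generates an
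$O(q+1)\times O(p+1)$-invariant hypersurface. Denote the unit normal of the
profile by $(s,c)$, where $c=\sqrt{1-s^2}$, and put
\[
    a=\frac cy,\qquad b=\frac sx,\qquad P=\frac ba,\qquad
    u=\inner{X}{\nu}=xs+yc .
\]
The principal curvatures are $(\kappa,a^{[p]},b^{[q]})$, where $\kappa=s'$. Let
\[
    S_i=S_i(a,b)=\sigma_i(a^{[p]},b^{[q]}),\qquad f_i(P)=S_i(1,P).
\]
After a dilation, \eqref{eq:shrinker} becomes
\begin{equation}\label{eq:profile}
    y'=-\frac sc,\qquad s'=\kappa,\qquad
    S_k+\kappa S_{k-1}=\Lambda u^{1/\alpha},
\end{equation}
with any prescribed $\Lambda>0$. We work in two settings.
\begin{enumerate}
\item[(T)] $k\geq2$, $p=k-1$, $q\geq1$, and $\alpha=\Lambda=1$.
\item[(S)] $p\geq k$, $q\geq0$, $\beta>1$, and $\Lambda=\binom pk$.
\end{enumerate}
The phase space $\Omega$ consists of the triples $(x,y,s)$ with $x,y>0$,
$|s|<1$, and $(a^{[p]},b^{[q]})\in\Gamma_{k-1}$. In setting (S) we also require
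$u>0$. The conditions on $a,b,u$ hold automatically when $s\geq0$. On $\Omega$
the system \eqref{eq:profile} is analytic. Solutions are always continued
maximally to the right in $\Omega$, and $L\leq\infty$ denotes the right end of
the interval of existence. Direct differentiation gives
\begin{gather}
    a'=(\kappa-a)\frac{y'}y,\qquad b'=\frac{\kappa-b}{x},\qquad
    c'=\kappa y',\qquad yy'=-Px,\label{eq:id1}\\
    u'=\kappa x(1-P),\qquad axc^2P'=\kappa-abu,\qquad
    \Bigl(\frac yx\Bigr)'=-\frac{u}{cx^2}.\label{eq:id2}
\end{gather}

To start a profile on an axis, we use the classical lemma of Briot and Bouquet.

\begin{lemma}\label{lem:BB}
Let $F,G$ be analytic near $(0,z_0,w_0)$, with $G=0$ and $G_w<0$ at this point.
The system $z_t=F(t,z,w)$, $tw_t=G(t,z,w)$ has a unique analytic solution with
value $(z_0,w_0)$ at $t=0$. It depends analytically on parameters.
\end{lemma}

\begin{proof}
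Assume $z_0=w_0=0$ and put $\gamma=-G_w(0)$. The system is equivalent to
\[
    z(t)=\int_0^tF,\qquad
    w(t)=\int_0^1\tau^{\gamma-1}(G+\gamma w)(\tau t)\,d\tau .
\]
The right hand sides define a contraction on a small ball of holomorphic
functions on a small disc, in the norm $C\sup|z|+\sup|w|$ with $C$ large.
\end{proof}

Near the $x$-axis we take $\eta=y^2$ as the variable and $(x,a)$ as the
unknowns. Then $s=\pm\sqrt{1-a^2\eta}$, and \eqref{eq:profile} reads
\begin{equation}\label{eq:axis}
    x_\eta=-\frac a{2s},\qquad
    2\eta a_\eta=\kappa-a
    =\frac{\Lambda u^{1/\alpha}-\sigma_k(a^{[p+1]},b^{[q]})}{S_{k-1}} .
\end{equation}
Where $\eta=0$ and the last quotient vanishes, its $a$-derivative is $-(p+1)$.
So Lemma~\ref{lem:BB} applies, and the resulting hypersurface is analytic
across the axis. The same holds at the $y$-axis, with variable $x^2$ and
unknowns $(y,b)$.

The next lemma is the minimum principle for $P$.

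\begin{lemma}\label{lem:P}
Suppose that $P$ has a local minimum, with $P<1$, at a point of a solution.
This may be an end point on the $x$-axis, provided that $(x,a)$ is analytic in
$y^2$ there and $a,S_{k-1}>0$. Then at this point
\[
    \kappa=abu,\qquad bE\leq0,
    \qquad\text{where }E:=\Bigl(k-\frac1\alpha\Bigr)\sigma_k+2\kappa S_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $D=\kappa-abu$. At an interior minimum, $D=0$ and $D'\geq0$ by
\eqref{eq:id2}. With $\chi=abx(1-P)$, formulas
\eqref{eq:id1}--\eqref{eq:id2} give
\[
    a'=\chi a,\qquad b'=\chi b,\qquad u'=\chi u,\qquad
    \kappa'=D'+3\chi\kappa .
\]
Differentiate $\sigma_k=\Lambda u^{1/\alpha}$ and use Euler's identity. This
gives $k\chi\sigma_k+S_{k-1}(D'+2\chi\kappa)=\chi\sigma_k/\alpha$, that is,
$S_{k-1}D'=-\chi E$. Hence $bE\leq0$.

At an end point, $bu=1$ and $\kappa=a$, so $D=0$. Now put
$\chi=-a^2(1-P)/2$. Then $b_\eta=\chi b$ and $u_\eta=\chi u$, while
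$\kappa_\eta=3a_\eta$ by \eqref{eq:axis}. The derivative of $\sigma_k$ with
respect to each of the first $p+1$ curvatures is $S_{k-1}$. The same
differentiation therefore gives $(p+3)S_{k-1}(a_\eta-\chi a)=-\chi E$. Thus
\[
    2(p+3)S_{k-1}P_\eta=-b(1-P)E,
\]
and $P_\eta\geq0$ at a minimum.
\end{proof}

We next describe how a descending profile can end. In setting (T), when
$s\geq0$ we have $S_k\geq0$ and $S_{k-1}\geq a^{k-1}$. Hence
$\kappa\leq ua^{1-k}$, and
\begin{equation}\label{eq:ck}
    (c^k)'\geq ku\,y^{k-1}y'\qquad\text{in (T), when }s\geq0 .
\end{equation}

\begin{lemma}\label{lem:end}
Suppose that $L<\infty$ and $s>0$ on $[\bar x,L)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y(L-)>0$, then $s\to1$, and we say that the profile
\emph{overturns}. Every solution with nearby data at $\bar x$ has $s>0$ for
$x\geq\bar x$ and overturns.
\item Let $y(L-)=0$. In setting \textup{(T)} assume also that $c\to0$. Then the
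hypersurface extends analytically across the axis, its curvatures there lie in
$\Gamma_k$, and $S_{k-1}>0$ there. We say that the profile \emph{closes}.
\end{enumerate}
In both cases $\Lambda L^{k+1/\alpha}\geq\binom qk$.
\end{lemma}

\begin{proof}
(i) The solution leaves every compact subset of $\Omega$, so $\limsup s=1$. At
the point $(L,y(L-),1)$, the numerator of
$\kappa=(\Lambda u^{1/\alpha}-S_k)/S_{k-1}$ equals
\[
    n_0=\Lambda L^{1/\alpha}-\binom qkL^{-k}.
\]
Suppose $n_0\leq0$. Then $q\geq k$, so $S_{k-1}>0$ at this point, and the
profile equation is regular there when written in arclength. If $n_0<0$, then
$s'<0$ nearby, contradicting $\limsup s=1$. If $n_0=0$, the profile becomes
tangent to the solution $x\equiv L$, contradicting uniqueness.

Hence $n_0>0$, and $\kappa\geq\eps$ in a neighborhood of the point. Since
$dx/ds=dy/dc=1/\kappa$, every solution passing close enough to the point
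reaches $s=1$ without leaving this neighborhood.

(ii) The functions $b$ and $u$ are bounded near $L$. We claim that $a$ is
bounded too. In setting (T), integrating \eqref{eq:ck} up to $L$ gives
$c^k\leq Cy^k$. In setting (S) we have $S_k\geq a^k$, so $\kappa\leq-\eps a$
whenever $a$ is large. Once $a$ is large it therefore increases, and
\[
    (cy^\eps)'=y^\eps y'(\kappa+\eps a)\geq0 .
\]
This is impossible because $cy^\eps\to0$, and the claim follows.

Thus $s\to1$, $b\to1/L$, and $u\to L$. In the variable $t=-\log y$,
\[
    \frac{da}{dt}=a-\kappa=\frac{G(a)+o(1)}{S_{k-1}},\qquad
    G(a):=\sigma_k\bigl(a^{[p+1]},(1/L)^{[q]}\bigr)-\Lambda L^{1/\alpha}.
\]
Here $0<S_{k-1}\leq C$, and $G$ is strictly increasing on $[0,\infty)$. If
$|G(a)|\geq\eps$ at a sufficiently late time, this inequality persists and $a$
moves monotonically with speed bounded below. This is impossible. So
$a\to a_0\geq0$ with $G(a_0)=0$. In particular $G(0)\leq0$, which is the last
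assertion of the lemma.

The vector $(a_0^{[p+1]},(1/L)^{[q]})$ is nonnegative and has $\sigma_k>0$, so
it lies in $\Gamma_k$. Hence $S_{k-1}$ has a positive limit and
$\kappa\to a_0$. Viewing $x$ as a function of $y$, both $x_y/y=-a/s$ and
$x_{yy}=-\kappa/s^3$ tend to $-a_0$. The hypersurface is therefore $C^2$ across
the axis. It solves an analytic equation which is elliptic there, so it is
analytic by \cite[Lemma~17.16]{GT} and \cite{Morrey}.
\end{proof}

\section{The toroidal profile}\label{sec:tori}

Throughout this section we are in setting (T). We shoot from the $x$-axis with
the normal pointing toward the origin, and look for a profile that returns to
this axis.

The vector $(1^{[p]},P^{[q]})$ lies in $\Gamma_{k-1}$ exactly when $P>P_*$, for
some $P_*<0$. On $(P_*,\infty)$ the function $f_{k-1}$ is positive and
increasing, and $f_{k-1}(P_*)=0$. Since $f_{k-1}(0)=1$, $f_k(0)=0$, and
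$f_k'(0)=q$, property (G3) gives $f_k\leq qPf_{k-1}$. Together with (G4), this
yields
\begin{equation}\label{eq:kappa-lower}
    f_k(P_*)<0,\qquad \kappa\geq\frac{u}{S_{k-1}}-qb .
\end{equation}

Let $g(A)=\sigma_k(A^{[k]},(-1)^{[q]})$ and $A_*=-1/P_*$. Then $g(A_*)<0$,
and $g'=kS_{k-1}(A,-1)>0$ for $A>A_*$. Define $\bar\ell>0$ by
$\bar\ell^{\,k+1}=-g(A_*)$. For $0\leq\ell<\bar\ell$ there is a unique
$A_\ell>A_*$ with $g(A_\ell)=-\ell^{k+1}$. For $0<\ell<\bar\ell$, let
$\gamma_\ell$ be the solution given by \eqref{eq:axis} and Lemma~\ref{lem:BB}
with
\[
    y=0,\qquad x=\ell,\qquad s=-1,\qquad a=A_\ell/\ell .
\]
Its initial value of $P$ is $-1/A_\ell$, which tends to $P_*$ as
$\ell\to\bar\ell$.

At a zero of $s$ we have $s'=y^k>0$. So $s$ has at most one zero, and the set
\[
    I=\{\ell\in(0,\bar\ell):s\text{ has a zero on }\gamma_\ell\}
\]
is open. For $\ell\in I$, the zero $x_1$ and the maximal height $y_1=y(x_1)$
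depend continuously on $\ell$.

The first lemma keeps these profiles away from the degenerate value $P_*$.

\begin{lemma}\label{lem:nondeg}
Let $\ell\in I$. Then $\kappa>0$ on $[\ell,x_1]$, and the minimum $P_1$ of $P$
on this interval satisfies
\[
    f_{k-1}(P_1)\geq\frac{k-1}{2}\,\ell^{k+1}|P_1|^k .
\]
\end{lemma}

\begin{proof}
Suppose $\kappa=0$ at a point where $s<0$. There $u'=0$, $a'<0$, and $b'>0$,
and
\[
    S_{k-1}\kappa'=-(k-1)\,\sigma_{k-1}(a^{[k-2]},b^{[q]})\,a'
       -q\,\sigma_{k-1}(a^{[k-1]},b^{[q-1]})\,b' .
\]
By (G1), applied with one $b$ increased to $0$, we have
$\sigma_{k-1}(a^{[k-1]},b^{[q-1]})>0$. Also by (G1), the vector
$(a^{[k-2]},b^{[q]})$ lies in $\Gamma_{k-2}$. It does not lie in
$\Gamma_{k-1}$, because $(a^{[k-2]},0^{[q]})$ does not. So
$\sigma_{k-1}(a^{[k-2]},b^{[q]})\leq0$, and $\kappa'<0$. Since $\kappa>0$ at
both ends of $[\ell,x_1]$, it has no zero there.

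The minimum $P_1$ is negative, so it is attained in $[\ell,x_1)$. At that point
Lemma~\ref{lem:P} gives $abu=\kappa>0$, hence $u<0$, and
\[
    0\leq E=u\bigl(k-1+2abS_{k-1}\bigr).
\]
Therefore $k-1\leq2a|b|S_{k-1}=2|b|^{k+1}|P_1|^{-k}f_{k-1}(P_1)$. Finally,
$|b|\leq1/\ell$.
\end{proof}

To control thin profiles, we introduce
\[
    T=-\frac{xy'}{y},\qquad Z=x^2y^{k-1}.
\]
Then $u=yc(1+T)$, $P=Ty^2/x^2$, and $xT'=T+T^2+x^2\kappa/(yc^3)$. By
\eqref{eq:kappa-lower}, whenever $T>-1$,
\begin{equation}\label{eq:TZ}
\begin{aligned}
    xT'&\geq T+T^2+\frac1{c^2}\left(\frac{Z(1+T)}{f_{k-1}(P)}-qT\right),\\
    xZ'&=Z\bigl(2-(k-1)T\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:thin}
All sufficiently small $\ell>0$ belong to $I$. As $\ell\to0$, the quantities
$Z(x_1)$ and $y_1/x_1$ remain bounded, and $y_1\to0$.
\end{lemma}

\begin{proof}
Dilation by $1/\ell$ changes the equation to $\sigma_k=\ell^{k+1}u$. By
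Lemma~\ref{lem:BB}, the dilated profiles converge to the solution of
$\sigma_k=0$ which starts at $x=1$ with $a=A_0$.

On this limit $s<0$, since horizontal lines solve $\sigma_k=0$. Also
$s'\geq q|s|/x$, so $|s|\leq1/x$. By \eqref{eq:kappa-lower},
$\kappa=-af_k/f_{k-1}$ is large and positive when $P$ is near $P_*$. Thus
\eqref{eq:id2} prevents $P$ from approaching $P_*$ on a bounded interval. The
limit therefore exists for all $x\geq1$, and $y=O(\log x)$. In particular $y/x$
has negative derivative at some point $x_0$, which means $-1<T(x_0)<0$.

Consequently there is $\tau\in(0,1)$ such that, for all small $\ell$, the
profile $\gamma_\ell$ satisfies
\[
    -\tau\leq T<0,\qquad y\leq C\ell\qquad\text{at }x=\ell x_0 .
\]
While $-\tau\leq T<0$, we have $u>0$ and $\kappa>0$, so $P$ increases and $y/x$
decreases. Hence the solution cannot leave $\Omega$ at finite $x$ during this
stage. Moreover $f_{k-1}(P)\leq1$ and $q\geq1$, so \eqref{eq:TZ} gives
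\[
    xT'\geq(1-\tau)Z,\qquad 2Z\leq xZ'\leq(k+1)Z .
\]
Thus $T$ reaches $0$ at a finite point $x_1$, after $Z$ has increased by at
most $(k+1)/(1-\tau)$. So $Z(x_1)\leq C$ and $y_1/x_1\leq C$. Since
$yx^{-\tau}$ is nonincreasing,
\[
    y_1\leq C\ell^{1-\tau}x_1^\tau\leq C\ell^{1-\tau}y_1^{-\tau(k-1)/2}.
\]
Hence $y_1\to0$.
\end{proof}

\begin{lemma}\label{lem:descent}
For each $M>0$ there is $C_M$ with the following property. Let $\ell\in I$,
$Z(x_1)\leq M$, and $y_1/x_1\leq M$. Then $Z\leq C_M$ for $x\geq x_1$. If
$\gamma_\ell$ overturns, then also
\begin{equation}\label{eq:steep}
    c^k\leq C_M\,y^{(k+1)/2}\qquad\text{for }x\geq x_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\geq x_1$ we have $T\geq0$ and $y/x\leq M$. Put $C_1=f_{k-1}(2M^2)$. If
$T\leq2$ and $Z\geq4qC_1$, then \eqref{eq:TZ} gives $xT'\geq Z/(2C_1)$ and
$xZ'\leq2Z$. If $T\geq2$, then $Z'\leq0$ because $k\geq2$. Hence
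\[
    Z+4C_1\max\{2-T,0\}
\]
is nonincreasing wherever $Z\geq4qC_1$. So $Z\leq\max\{M,4qC_1\}+8C_1$.

It follows that $u\leq(1+M)x\leq Cy^{-(k-1)/2}$. Now integrate \eqref{eq:ck}
from $x$ to $L$, where $c=0$, to obtain \eqref{eq:steep}.
\end{proof}

By Lemma~\ref{lem:thin}, the set $I$ has a component of the form $(0,\ell_1)$.

\begin{lemma}\label{lem:thick}
If $\ell<\ell_1$ is close to $\ell_1$, then $\gamma_\ell$ overturns.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nondeg} gives $\eps>0$ such that $P\geq P_*+\eps$ on
$[\ell,x_1]$ for all $\ell\in(\ell_1/2,\ell_1)$. This bounds the initial value
of $P$, so $\ell_1<\bar\ell$. Since $\ell_1\notin I$, the profile
$\gamma_{\ell_1}$ has $s<0$ everywhere. By continuous dependence it also has
$\kappa\geq0$ and $P\geq P_*+\eps$. It is therefore increasing and concave, and
it exists for all $x>\ell_1$. Hence, as $\ell\uparrow\ell_1$, we have
$x_1\to\infty$ and $y_1\geq2y_*$ for some fixed $y_*>0$.

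While $x\geq x_1$ and $y\geq y_*$, we have $a\leq1/y_*$ and $0\leq b\leq s$.
Every term of $S_k$ contains a factor $b$, so $S_k\leq Cs$. Also
$S_{k-1}\leq C$ and $u\geq x_1s$. Thus
\[
    s'=\kappa\geq\lambda s,\qquad \lambda:=(x_1-C)/C\to\infty .
\]
During this stage $|dy/ds|\leq\lambda^{-1}(1-s^2)^{-1/2}$, so $y$ decreases by
at most $\pi/(2\lambda)<y_*$. Hence $y$ stays above $y_*$, and $s$ reaches $1$
at a finite value of $x$.
\end{proof}

\begin{proposition}\label{prop:torus}
There is $\ell_2\in I$ such that $\gamma_{\ell_2}$ closes.
\end{proposition}

\begin{proof}
Let $J$ be the set of $\ell\in(0,\ell_1)$ for which $\gamma_\ell$ overturns. It
is open by Lemma~\ref{lem:end}(i) and nonempty by Lemma~\ref{lem:thick}. At
$x_1$, inequality \eqref{eq:steep} reads $1\leq C_My_1^{(k+1)/2}$. So $J$
contains no small $\ell$, by Lemma~\ref{lem:thin}. Therefore $\ell_2=\inf J$
belongs to $(0,\ell_1)\setminus J$.

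Lemma~\ref{lem:descent} applies with a single $M$ to all $\ell$ near $\ell_2$.
Letting $\ell\to\ell_2$ within $J$, we find that $\gamma_{\ell_2}$ satisfies
both $Z\leq C_M$ and \eqref{eq:steep} on $[x_1,L)$. If $L=\infty$, these give
$y\to0$ and $c\to0$. Then $y'\to-\infty$, which is absurd. So $L<\infty$. Since
the profile does not overturn, $y\to0$, and then $c\to0$ by \eqref{eq:steep}.
Lemma~\ref{lem:end}(ii) completes the proof.
\end{proof}

\section{The number of necks of a star-shaped profile}\label{sec:necks}

From now on we are in setting (S). By (G2), every solution is $k$-convex, and
$y/x$ is decreasing by \eqref{eq:id2}. For $h>0$ there is a unique $b_0$ with
\[
    \bigl((1/h)^{[p]},b_0^{[q+1]}\bigr)\in\Gamma_k,\qquad
    \sigma_k\bigl((1/h)^{[p]},b_0^{[q+1]}\bigr)=\Lambda h^{1/\alpha}.
\]
It has the sign of $h-1$. Let $\gamma^h$ be the solution with $y=h$ and
$b=\kappa=b_0$ at $x=0$. Then $\gamma^1$ is the cylinder $y\equiv1$, and
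$\gamma^{R_0}$ is the round sphere for a certain $R_0>1$.

At a zero of $s$ we have $\kappa S_{k-1}=\Lambda(y^{1/\alpha}-y^{-k})$. For
$h\neq1$, uniqueness shows that every critical point of $y$ is nondegenerate.
Maxima have $y>1$, and minima have $y<1$. We define
\[
    N(h)=\text{the number of local minima of $y$ in $(0,L)$},\qquad h\neq1 .
\]

\begin{lemma}\label{lem:far}
There is $x_*\geq1$ with the following property. If a solution has $s\geq0$ and
$y+\frac14\arcsin s>1$ at some $x\geq x_*$, then $s>0$ afterwards and the
profile overturns. Moreover, no solution has $s>0$ on a half-line.
\end{lemma}

\begin{proof}
If $s=0$ at the given point, then $s'>0$, so we may assume $s>0$. While the
assumed inequality holds, we have
\[
    y\geq1-\frac s2,\qquad a\leq1+s,\qquad b\leq s,\qquad u\geq1+(x-2)s .
\]
If $\kappa\leq4s$, then \eqref{eq:profile} gives $u\leq1+Cs$. So $\kappa>4s$
when $x>C+2$. Then $y+\frac14\arcsin s$ increases, and the inequality persists.
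Hence $s$ reaches $1$ at finite $x$, with $y\geq1/2$.

Suppose $s>0$ on a half-line. By the first part, $y\leq1-2\eps$ for all large
$x$. Since $\int s\,dx<\infty$, there are arbitrarily large $x$ with
$xs\leq\eps$. At such points $u\leq1-\eps$ and $a\geq1\geq b$. Hence
\[
    \kappa\leq-\Lambda\,\frac{a^k-(1-\eps)^{1/\alpha}}{Ca^{k-1}}\leq-\eps'
\]
for some fixed $\eps'>0$, and $(xs)'=s+x\kappa\leq-1$ if $x$ is large. So $s$
reaches zero, a contradiction.
\end{proof}

For $q\geq1$, define $P_0<0$ by the condition that
$(1^{[p]},P^{[q]})\in\Gamma_k$ exactly when $P>P_0$. Then $f_k(P_0)=0$, and
$f_{k-1}(P_0)>0$ by (G4). For $q=0$ put $P_0=-\infty$.

\begin{lemma}\label{lem:ascent}
On $\gamma^h$ we have $P>P_0$. If $L<\infty$ and $s<0$ on $[\bar x,L)$, then
every solution with nearby data at $\bar x$ has $s<0$ for all $x\geq\bar x$.
\end{lemma}

\begin{proof}
Consider a maximal interval on which $s<0$. At its left end $P>P_0$: either
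$P=0$ there, or $x=0$ and (G1) applies. Since $0<y'<y/x$, the functions $y$ and
$y'$ are bounded on bounded subintervals away from $x=0$. There $a$ and $c$ lie
between positive constants. If $q\geq1$ and $P_0<P<0$, then
\[
    axc^2P'=\kappa-abu\geq-\frac{af_k(P)}{f_{k-1}(P)}\geq-C(P-P_0).
\]
So $P-P_0$ has a positive lower bound on bounded subintervals.

Now let $L<\infty$ and $s<0$ near $L$. We have shown that $S_k$ and $S_{k-1}$
lie between positive constants near $L$. Thus $\kappa$ is bounded, and the
solution converges to a boundary point of $\Omega$ at which $u=0$ and $s<0$.
Near this point $\kappa\leq-\eps$, so $u'\leq-\eps$ by \eqref{eq:id2}. Every
solution passing close to the point therefore reaches $u=0$ while $s<0$.
\end{proof}

\begin{proposition}\label{prop:count}
The number $N(h)$ is finite. Suppose that $h_1$ and $h_2$ lie on the same side
of $1$, and that $N(h_1)\leq n<N(h_2)$ for an integer $n$. Then for some $h$ in
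the closed interval between them, $\gamma^h$ closes and $N(h)=n$.
\end{proposition}

\begin{proof}
Critical points of $y$ cannot accumulate at $\infty$, by Lemma~\ref{lem:far}.
If they accumulate at $L<\infty$, then $y\to1$, because $y/x$ is monotone and
the critical values alternate about $1$. The solution then accumulates at
$(L,1,0)\in\Omega$, which is impossible. So $N(h)$ is finite, and $s$ has a
fixed sign near $L$.

Since critical points are nondegenerate, their number in $(0,\bar x]$ is
locally constant in $h$ whenever $s(\bar x)\neq0$. In particular $N$ is lower
semicontinuous. By Lemmas~\ref{lem:end} and~\ref{lem:far}, there are four
possible endings.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The profile overturns. Then $N$ is locally constant by
Lemma~\ref{lem:end}(i).
\item $L<\infty$ and $s<0$ near $L$. Then $N$ is locally constant by
Lemma~\ref{lem:ascent}.
\item $L=\infty$ and $s<0$ for large $x$. The next critical point of a nearby
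profile, if there is one, is a maximum beyond $x_*$. By Lemma~\ref{lem:far} it
is the last. So $N$ is locally constant.
\item The profile closes. Nearby profiles reach $y/x<1/x_*$ before acquiring a
new critical point. Any later maximum has $y>1$, hence $x>x_*$, and is the last
critical point. So the nearby values of $N$ are at most $N(h)+1$.
\end{enumerate}
Take for $h$ a relative boundary point of the open set $\{N>n\}$ in the
interval between $h_1$ and $h_2$. Then $N(h)\leq n$, and $N$ is not locally
constant at $h$. Hence (d) holds and $N(h)=n$.
\end{proof}

\begin{lemma}\label{lem:small}
If $q=0$ or $\alpha\leq1$, then $N(h)=0$ for all small $h$.
\end{lemma}

\begin{proof}
Let $q=0$. After dilation by $1/h$, the profiles converge to the solution of
\[
    yy''=\frac{p-k+1}{k}(1+y'^2),\qquad y(0)=1,\quad y'(0)=0 .
\]
This solution is convex and $y'$ is unbounded. Since $(y-xy')'=-xy''$, it
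reaches $u=0$ with $s<0$ and $\kappa<0$. As in Lemma~\ref{lem:ascent}, the same
happens on $\gamma^h$ for small $h$, before any critical point in $x>0$ occurs.

Let $q\geq1$ and $\alpha\leq1$. Suppose that $h<1$ and $N(h)\geq1$. The first
critical point $x_1>0$ is a maximum, and $x_1<x_*$ by Lemma~\ref{lem:far}. On
$(0,x_1)$ we have $P_0<P<0$. So $yy'=-Px$ is bounded, and hence so are $y$,
$u$, and $a^{-2}=y^2+P^2x^2$. Thus $S_k>0$ and $S_{k-1}\geq\eps$, which gives
$\kappa\leq Cu^{1/\alpha}\leq Cu$. By \eqref{eq:id2}, $u'\leq Cu$. Since
$u(0)=h$ and $u(x_1)>1$, we conclude that $h\geq e^{-Cx_*}$.
\end{proof}

\section{Profiles near the cylinder}\label{sec:cylinder}

Put
\[
    d=q+1,\qquad r=p-k+1,\qquad \theta=\frac\beta r,\qquad
    \mu=\frac{\beta-1}{2}.
\]
We regard functions of $x$ as radial functions on $\R^d$. The function
$v=\partial_hy|_{h=1}$ solves
\[
    \theta\Delta v-xv'+(\beta+1)v=0,\qquad v(0)=1 .
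\]
In terms of Kummer's function,
\[
    v={}_1F_1\Bigl(-1-\mu;\frac d2;\frac{x^2}{2\theta}\Bigr),\qquad
    v'=-\frac{\beta+1}{d\theta}\,x\;
       {}_1F_1\Bigl(-\mu;\frac d2+1;\frac{x^2}{2\theta}\Bigr).
\]
By \cite[\S13.9(i)]{DLMF}, $v'$ has exactly $\lceil\mu\rceil$ positive zeros,
and they are simple.

\begin{lemma}\label{lem:linear}
\textup{(i)} If $\beta>2j+1$ and $h\neq1$ is close to $1$, then $y$ has at
least $j+1$ critical points in $x>0$.

\textup{(ii)} If $\beta<3$ and $h<1$ is close to $1$, then $N(h)=0$.
\end{lemma}

\begin{proof}
On compact intervals, $(y-1)/(h-1)$ converges smoothly to $v$. This proves (i).
In (ii) we have $0<\mu<1$, so $v'$ has one positive zero. The function $v$ grows
like a positive multiple of $e^{x^2/2\theta}$ times a power of $x$, and
$v'/v\to\infty$. Choose $\bar x\geq x_*$ with $v'>4v>0$ at $\bar x$. For
$h=1-\delta$ with $\delta>0$ small, $y$ has no minimum in $(0,\bar x]$. At
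$\bar x$ we have $s>0$ and
\[
    y+\tfrac14\arcsin s=1+\delta\bigl(\tfrac14v'-v\bigr)+O(\delta^2)>1 .
\]
Now apply Lemma~\ref{lem:far}.
\end{proof}

When $\beta=3$, the function $v$ is a polynomial, and the second order terms
decide whether a neck forms.

\begin{lemma}\label{lem:critical}
Let $\beta=3$, and suppose that the number
\[
    Q=\Bigl(6-\frac{2r}3\Bigr)(d+8)+8(d+2)+\frac{3-k}{3}(d+2)^2
      +\frac{(k-1)r}{3(r+1)}(d-1)(d+4)
\]
is positive. Then $N(h)\geq1$ for all $h<1$ close to $1$.
\end{lemma}

\begin{proof}
Put $w=y-1$. Solving \eqref{eq:profile} for $w''$ gives
\[
    \theta\Delta w-xw'+4w=\cR ,
\]
where $\cR$ is an analytic function of $(w,w'/x,xw')$ which vanishes to second
order at the origin. We first identify its quadratic part. Let
$e_i=\sigma_i(\kappa,b^{[q]})$. Up to terms of third order,
\begin{gather*}
    (\sigma_k/\Lambda)^\alpha=a^3+\theta a^2e_1
      +\theta^2\Bigl(\frac{3-k}6e_1^2+\frac{(k-1)r}{3(r+1)}e_2\Bigr),\\
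    a=1-w+w^2-\tfrac12w'^2,\qquad u=1+w-xw'-\tfrac12w'^2,\\
    e_1=-\Delta w,\qquad e_2=\sigma_2(D^2w).
\end{gather*}
Let $h=1-\delta$. On compact intervals, $w=-\delta v+O(\delta^2)$ and
$\delta^{-2}\cR\to\cQ$. In the variable $z\in\R^d$ with $|z|=x/\sqrt\theta$,
\[
    \cQ=6v^2-\frac r3|\nabla v|^2+2v\Delta v+\frac{3-k}6(\Delta v)^2
        +\frac{(k-1)r}{3(r+1)}\sigma_2(D^2v).
\]

The function $v$ is a positive multiple of
$\phi=|z|^4-2(d+2)|z|^2+d(d+2)$. Let $[F]$ denote the coefficient of $\phi$ in
the orthogonal expansion of $F$ for the standard Gaussian measure. The monic
radial orthogonal polynomials, of which $\phi=\phi_2$, satisfy
\[
    |z|^2\phi_n=\phi_{n+1}+(d+4n)\phi_n+2n(d+2n-2)\phi_{n-1}.
\]
Also $\Delta\phi=4(d+2)(|z|^2-d)$. These give
\begin{gather*}
    [\phi^2]=8(d+8),\qquad [\phi\Delta\phi]=32(d+2),\\
    [(\Delta\phi)^2]=16(d+2)^2,\qquad [\sigma_2(D^2\phi)]=8(d-1)(d+4).
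\end{gather*}
Integration by parts gives $[|\nabla\phi|^2]=2[\phi^2]$. Hence, with
$\omega=x^qe^{-x^2/2\theta}$, the integral $\int_0^\infty\omega v\cQ\,dx$ is a
positive multiple of $Q$.

The Wronskian $W=vw'-v'w$ satisfies
\[
    \theta\omega W(x)=\int_0^x\omega v\cR .
\]
Fix a large $\bar x\geq1$, so that $v,v'>0$ on $[\bar x,\infty)$. For small
$\delta$ we have $-2\delta v<w<0$, $w'<0$, and $W>0$ at $\bar x$. Continue the
solution as long as $w'<0$, $W>0$, and $x\leq\log(1/\delta)$. During this stage
$w/v$ increases, so
\[
    -2\delta v\leq w<0,\qquad -2\delta v'\leq w'<0 .
\]
The solution therefore stays in $\Omega$, and $|\cR|\leq C\delta^2x^8$ with $C$
independent of $\bar x$. If $\bar x$ is large enough and then $\delta$ is small,
\[
    \theta\omega W\geq\delta^2\Bigl(\int_0^{\bar x}\omega v\cQ-o(1)
        -C\int_{\bar x}^\infty\omega vx^8\Bigr)\geq\eps\delta^2 .
\]
So the condition $W>0$ cannot fail first, and
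\[
    w'\geq-2\delta v'+\frac{\eps\delta^2}{\theta\omega v}.
\]
The right hand side is positive at $x=\log(1/\delta)$. Hence $w'$ vanishes
earlier, at a local minimum of $y$.
\end{proof}

For $\beta<3$ we use a profile which is exponentially close to the cylinder in
terms of $q$. It leaves the cylinder at distance $O(\sqrt q)$ from the origin,
which is too early for it to overturn or close without first forming a neck.

\begin{lemma}\label{lem:high}
Let $1<\beta<3$ and $p=k$. If $q$ is sufficiently large, then $N(h)\geq1$ for
some $h\in(0,1)$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $q$. Put
\[
    t=\frac{x^2}{q},\qquad w=1-y^2,\qquad B=qP,
\]
and write a dot for $d/dt$. Then $\dot w=B$. Also
\[
    U:=u/a=1-w+tB,\qquad V:=a^{-2}=1-w+tB^2/q .
\]
By \eqref{eq:profile} and \eqref{eq:id2},
\[
    \frac{2t}{q}(1-w)\dot B
    =V\,\frac{U^{1/\alpha}V^{(k-1/\alpha)/2}-f_k(B/q)}{f_{k-1}(B/q)}
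      -\frac{BU}{q}.
\]
The functions $f_k(B/q)=1+kB+\cdots$ and $f_{k-1}(B/q)=k+\cdots$ are
polynomials in $B$ and $1/q$. With $\zeta=2\beta/q$ and $t_0=\beta(1+1/q)$, the
equation becomes
\begin{equation}\label{eq:B}
    \zeta t\dot B=(t-t_0)B-(1+\mu)w+\cR(t,w,B).
\end{equation}
For bounded $t$ and small $(w,B)$, the function $\cR$ and its derivatives are
bounded uniformly in $q$. It vanishes to second order at $w=B=0$, and
$\cR(t,w,0)$ does not depend on $t$. Differentiating, with $t_1=t_0+\zeta\leq4$,
we obtain
\begin{equation}\label{eq:BB}
    \zeta t\ddot B=(t-t_1)\dot B-\mu B
       +O\bigl((|w|+|B|)(|B|+|\dot B|)\bigr).
\end{equation}

\emph{Step 1: the linear stage.} Fix $t_2=10/(\mu(1-\mu))$. Regard $\cR$ in
\eqref{eq:B} as a forcing term, and use the integrating factor
$t^{t_0/\zeta}$. This gives
\[
    |B(t)|\leq\frac1\zeta\int_0^t|B|+C\sup_{[0,t]}(|w|+|\cR|).
\]
By Gronwall's inequality, there is $C_1>0$ such that
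\begin{equation}\label{eq:gronwall}
    \sup_{[0,t]}(|w|+|B|)\leq e^{C_1q}\Bigl(|w(0)|+\sup_{[0,t]}|\cR|\Bigr),
    \qquad t\leq t_2 .
\end{equation}
Choose $h$ by $1-h^2=\delta:=e^{-4C_1q}$. Then $B(0)=O(\delta)$, and a
continuity argument with \eqref{eq:gronwall} gives
$|w|+|B|\leq2e^{C_1q}\delta$ on $[0,t_2]$.

Let $(\bar w,\bar B)$ be the regular solution of the linear system, that is,
with $\cR=0$, such that $\bar w(0)=\delta$. Applying \eqref{eq:gronwall} to the
difference, and then using \eqref{eq:B}, we see that $B$ and $\dot B$ differ
from $\bar B$ and its derivative by $o(\delta)$ at $t_2$. The Taylor
coefficients of $\bar B$ satisfy
\[
    \bar B_0=-\frac{(1+\mu)\delta}{t_0},\qquad
    (n+1)(\zeta n+t_1)\bar B_{n+1}=(n-\mu)\bar B_n .
\]
Since $0<\mu<1$, all of them except $\bar B_0$ are positive. As
$t_2\geq2t_1/\mu$ and $|\bar B_0|\geq\delta/4$, it follows that
\[
    B\geq\delta/8,\qquad t\dot B-B\geq\delta/8\qquad\text{at }t=t_2 .
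\]

\emph{Step 2: departure from the cylinder.} Fix
$t_3=t_2+1+4\beta(4C_1+1)/(1-\mu)$, and then a small $\eps_0>0$. Suppose that
$t_2\leq t\leq t_3$, $|w|+B\leq\eps_0$, and $0<B\leq t\dot B$. Then
\eqref{eq:BB} gives
\[
    \zeta t\ddot B\geq\bigl((1-\mu)t-t_1-1\bigr)\dot B
      \geq\frac{1-\mu}{2}\,t\dot B .
\]
So $0<B\leq t\dot B$ persists, and
\[
    \dot B\geq\frac{\delta}{8t_2}
       \exp\Bigl(\frac{(1-\mu)q}{4\beta}(t-t_2)\Bigr).
\]
On $[t_3-1,t_3]$ this bound is at least $e^q/(8t_2)$. Hence $|w|+B$ reaches
$\eps_0$ at some $\bar t<t_3$. Since $B$ is increasing,
$|w(\bar t)|\leq o(1)+t_3B(\bar t)$. At $\bar x=\sqrt{q\bar t}$ we therefore
have
\[
    y^2\leq2,\qquad \frac{\eps_1}{q}\leq P<1
\]
for a constant $\eps_1>0$.

\emph{Step 3: a neck must form.} Suppose that $N(h)=0$. Then $s>0$ on
$[\bar x,L)$, so the profile overturns or closes. Either $P\to\infty$ at $L$,
or the profile closes with $a(L)>0$. In both cases $P$ attains a minimum on
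$[\bar x,L]$.

If the minimum were attained at a point other than $\bar x$, then
Lemma~\ref{lem:P} would give $\kappa=abu>0$ and $E\leq0$ there. This is
impossible, since $k-1/\alpha>0$. So $P\geq\eps_1/q$ on $[\bar x,L)$.
Integrating $(y^2)'=-2Px$ yields
\[
    L^2\leq q\,(t_3+2/\eps_1).
\]
On the other hand, Lemma~\ref{lem:end} gives $L^{k+1/\alpha}\geq\binom qk$, and
hence $L^2\geq\eps q^{2\beta/(\beta+1)}$. Since $\beta>1$, the two bounds are
incompatible for large $q$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:spheres}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=1$, take Angenent's doughnut~\cite{Angenent}. For $k\geq2$, take setting
(T) with $q=m-k$, and the profile $\gamma_{\ell_2}$ of
Proposition~\ref{prop:torus}. It is a graph over $[\ell_2,L]$, positive in the
interior and vanishing at both ends. It generates the hypersurface
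\[
    \Sigma=\bigl\{(z_1,z_2)\in\R^{m-k+1}\times\R^k:
       \ell_2\leq|z_1|\leq L,\ |z_2|=y(|z_1|)\bigr\}.
\]
By Lemmas~\ref{lem:BB} and~\ref{lem:end}, $\Sigma$ is closed, embedded, and
analytic, and it satisfies $\sigma_k=\inner{X}{\nu}$ for the outward normal.
The map $z_1/|z_1|$ identifies $\Sigma$ with the product of $\Sph^{m-k}$ and a
$k$-dimensional sphere of revolution. The remaining case $k=m$ of the last
assertion is \cite[Theorem~1.1]{Wang}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
If $\gamma^h$ closes, it generates a closed embedded analytic hypersurface
which is star-shaped and $k$-convex. A dilation of it satisfies
\eqref{eq:shrinker}. If $h<1$ or $N(h)\geq1$, then $\kappa<0<a$ at some point,
so the hypersurface is not convex. It remains to find such profiles.

(i) Take $q=0$. The hypersurface has $2N(h)+1$ necks if $h<1$, and $2N(h)$
necks if $h>1$. For odd $j$, Lemma~\ref{lem:linear}(i) gives $N\geq(j+1)/2$
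just below $h=1$, and Lemma~\ref{lem:small} gives $N=0$ for small $h$. Apply
Proposition~\ref{prop:count} with $n=(j-1)/2$. For even $j$, we have
$N\geq j/2+1$ just above $h=1$, while $N(R_0)=0$. Apply the proposition with
$n=j/2$.

(ii) If $k\leq3$, take $p=k$. Then $r=1$ and $Q>0$ for every $q$. If $k\geq4$,
take $p=2k-1$. Then $r=k$, and the coefficient of $d^2$ in $Q$ is
$\frac13\bigl(2-\frac{k-1}{k+1}\bigr)$, so $Q>0$ for large $m$. In each of the
listed cases, $q=0$ or $\alpha\leq1$. Lemmas~\ref{lem:critical}
and~\ref{lem:small} allow us to apply Proposition~\ref{prop:count} in $(0,1)$
with $n=0$.

(iii) Take $p=k$ and $q=m-k-1$ large. Lemma~\ref{lem:high} gives $h_2\in(0,1)$
with $N(h_2)\geq1$, and Lemma~\ref{lem:linear}(ii) gives $h_1\in(0,1)$ with
$N(h_1)=0$. Proposition~\ref{prop:count} yields a closing profile with $h<1$.
\end{proof}

\end{document}
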